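\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ber}{\operatorname{Bernoulli}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\risk}{\mathfrak P}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
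\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sh}{\mathsf h}
\newcommand{\se}{\mathsf e}
\newcommand{\sg}{\mathsf s}

\title{The exact minimax risk for link probabilities from\\
aggregated relational data: how much does one network reveal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We find the limiting minimax error for the link probabilities of a
two-community network in which each node reports only its number of
contacts in each of $K$ groups of size $m$. Tseng (2026) characterized
consistency for probabilities $1/2\pm\kappa$ with small $\kappa$.
We allow within- and between-community probabilities $p\ne q$ with any
fixed odds ratio, at every density for which the expected numbers of
contacts and non-contacts diverge. Consistency holds exactly when the
sum of three explicit terms diverges. When the sum is bounded, a
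one-dimensional maximization gives the limiting risk, except at ties.
For $p,q=1/2\pm\kappa$ and balanced groups, the counts are asymptotically
useless if and only if $\lim K/m^2\le(1-4\kappa^2)/(16\kappa^2)$.
For fixed $p+q\ne1$ and for sparse networks, the critical scale is
$K\asymp m$, and the risk can jump. The proof rests on a chi-square bound,
valid at every density, for the dependence between the row and column
sums of a random binary matrix.
\end{abstract}

\section{Introduction}
Imagine a town whose $r$ inhabitants live on $K$ streets, $m$ to a
street. A survey asks everyone for the number of acquaintances on each
street and records no names. These answers are aggregated relational data
\citep{breza2020,breza2023}. The inhabitants belong to two hidden
communities, and two people are linked with probability $p$ if they share
a community and $q$ otherwise. How well can one survey estimate the link
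probability of each pair?

\citet{tseng2026} studied this question for $p,q=1/2\pm\kappa$, with
$\kappa$ below about $1/64$. Let $b_k$ be the excess of one community
over the other on street $k$. His Theorem~2.1 says that the minimax
squared error vanishes if and only if $\sum_kb_k^2/m+K/m^2\to\infty$.
If this sum is bounded, he shows that the error stays positive. He
identifies its value when $b=0$ and $K/m^2\to0$.

We compute the error throughout the bounded regime. We also remove the
restrictions to weak signal, to $p+q=1$ and to dense networks. For
example, let every street be evenly divided, with $p=3/4$ and $q=1/4$.
The survey is asymptotically worthless up to $K=\frac34m^2$. Beyond that
point the error decreases along an explicit curve. With $p=1/2$ and
$q=1/4$, the survey is already useful when $K/m$ tends to a limit above
$49$, and it is consistent when $K/m\to\infty$.

\paragraph{What the shared edges add.}
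The reports of two streets about each other are the row and column sums
of one binary matrix. Each report carries some information about the
person who gives it. The dependence between the two sets of reports
carries more. We show that this dependence, given the matrix total, is
asymptotically exhausted by one covariance and two mixed third moments.
Its value can then be computed in the presence of the rest of the survey,
and an interpolation adds up the values over all pairs of streets.

\paragraph{Related work.}
The closest work is \citet{tseng2026}. We take from it the formulation,
the third-moment contrast, the use of contrasts to separate likelihoods,
the reduction to a uniform prior and the change of measure for node
activity. That paper also gives exponential risk bounds and
polynomial-time estimators that do not know $b$. We do not improve those
results. \citet{davison2026a} analyze spectral clustering of the counts.
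Their Remark~4.7 notes that degree covariances identify the communities
when $p+q\ne1$. \citet{davison2026b} find the exact-recovery threshold at
logarithmic degree, for a fixed number of questions and separated mean
responses. Here the number of questions may grow, the mean responses may
coincide, and the target is the squared error.

When all edges are observed, the limiting error is due to
\citet{dam2017}; see also \citet{lelarge2019}. The channel universality
results of \citet{dam2017} and \citet{krzakala2016} concern conditionally
independent observations of single pairs, so they do not cover counts.
Our interpolation is in the tradition of \citet{guerra2002} and
\citet{abbe2015}. Its comparison of interacting and isolated groups
resembles that of \citet{giurgiu2016}. For an isolated group we adapt the
fixed-overlap bound of \citet{elalaoui2018}.

Approximate independence of the row and column sums of a homogeneous
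random matrix is known from asymptotic enumeration
\citep{canfield2008,mckay2016,liebenau2023}. We need their conditional
mutual information to be $o(1/m)$ when $p+q=1$. Lemma~\ref{lem:margins}
gives this precision without enumeration.

\section{Model, loss and the limiting risk}\label{sec:model}
A known partition divides $r=Km$ nodes into groups $G_1,\dots,G_K$ of
size $m\ge1$. Node $i$ has an unknown label $s_i\in\{-1,1\}$ and an
unknown activity $\alpha_i$. The graph is undirected, has no loops, and
has independent edges
\[
 A_{ij}\sim\Ber(p_{ij}),\qquad
 p_{ij}=\sigma(\mu+\alpha_i+\alpha_j+\tau s_is_j),\qquad
 \sigma(x)=(1+e^{-x})^{-1}.
\]
We observe $Y_{ik}=\sum_{j\in G_k}A_{ij}$. The signal $\tau\ne0$ is fixed
and known. The intercept $\mu$ is known and may vary with $r$. Put
\begin{gather*}
 p=\sigma(\mu+\tau),\quad q=\sigma(\mu-\tau),\quad
 v_p=p(1-p),\quad v_q=q(1-q),\\
 \kappa=\frac{p-q}2,\qquad v=\frac{v_p+v_q}2,\qquad
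 \theta=\frac{v_p-v_q}{v_p+v_q}=\frac{\kappa(1-p-q)}v .
\end{gather*}
Every fixed pair $p\ne q$ in $(0,1)$ is of this form, and
$|\theta|\le\tanh|\tau|$. Our only assumption on the density, in force
throughout, is
\begin{equation}\label{eq:degree}
 rv\longrightarrow\infty .
\end{equation}

The composition of $s$ is the vector of sums $b_k=\sum_{i\in G_k}s_i$.
For a composition $b$ and a fixed $M\ge0$, let $\Theta_r(M;b)$ consist of
the pairs $(\alpha,s)$ such that $s$ has composition $b$ and
$v\sum_{i<j}(\alpha_i+\alpha_j)^2\le M^2$. The loss and minimax risk are
\[
 L_r(\widehat P,P)=\frac1{r(r-1)}\sum_{i\ne j}(\widehat p_{ij}-p_{ij})^2,
 \qquad
 \risk=\inf_{\widehat P}\sup_{\Theta_r(M;b)}
       \E_{\alpha,s}L_r(\widehat P,P_{\alpha,s}).
\]
As in \citet{tseng2026}, the estimator may use $b$. His setting has
$\mu=0$, $0<\tau\le\operatorname{atanh}(1/16)$, $4\mid m$ and
$\sum_kb_k=0$. It also has $1/4$ in place of $v$ in the activity bound.
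His class therefore lies between $\Theta_r(0;b)$ and $\Theta_r(M;b)$, and
our results apply to it. The constant estimate $(p+q)/2$ has risk
$(1+o(1))\kappa^2$, so we study $\risk/\kappa^2$.

Set $\Lambda=\|b\|_2^2/m$ and $\beta_k=\kappa b_k/\sqrt v$. Define
\[
 J_1=\frac{\kappa^2\Lambda}v=\frac1m\sum_k\beta_k^2,\qquad
 J_2=\frac{\theta^2K}m,\qquad J_3=\frac{4\kappa^2K}{vm^2},\qquad
 J=J_1+J_2+J_3 .
\]
The three terms come from the first, second and third moments of the counts.

\begin{theorem}[Consistency]\label{thm:consistency}
For every sequence of $(\mu,K,m,b)$ satisfying \eqref{eq:degree},
$\risk/\kappa^2\to0$ if and only if $J\to\infty$.
\end{theorem}

For bounded $J$, we first describe what a node's own reports say about
it. Let $f_k^\pm$ be the law of the independent sum
\[
 \Bin\bigl((m\pm b_k)/2,\,p\bigr)+\Bin\bigl((m\mp b_k)/2,\,q\bigr),
\]
and put $\ell_k=\frac12\log(f_k^+/f_k^-)$. In the \emph{scalar experiment}
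we draw a fair sign $\sg$ and then independent reports
$\mathsf y_k\sim f_k^{\sg}$. Their sufficient statistic is
$\ell=\sum_k\ell_k(\mathsf y_k)$.

Call a sequence \emph{convergent} if $\theta,J_1,J_2,J_3$ have finite
limits and $(\sg,\ell)$ converges in law. By Lemma~\ref{lem:row}, every
sequence with bounded $J$ has a convergent subsequence. With $Z$ an
independent standard normal variable, define
\begin{align*}
 \Gamma(\gamma)&=\lim\E\tanh^2(\ell+\gamma\sg+\sqrt\gamma Z),\\
 \xi(u)&=\lim\Bigl\{-\frac K{2m}\log(1-\theta^2u^2)+\frac{J_3}2u^2\Bigr\}.
\end{align*}
The function $\Gamma$ increases continuously and strictly from
$u_0=\Gamma(0)<1$ towards one. If $\max_k|b_k|=o(m)$, then
Lemma~\ref{lem:row} gives
\begin{equation}\label{eq:gaussian}
 \Gamma(\gamma)=\Gamma_0(\lim J_1+\gamma),\qquad
 \Gamma_0(\gamma)=\E\tanh^2(\gamma+\sqrt\gamma Z).
\end{equation}
This condition is automatic when $mv\to\infty$, and in particular for
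fixed $p,q$. Put
\begin{equation}\label{eq:potential}
 \Phi(u)=\xi(u)-\int_{u_0}^u\Gamma^{-1}(t)\,dt,\qquad u_0\le u\le1 .
\end{equation}
Let $u_-$ and $u_+$ be the smallest and largest maximizers of $\Phi$.
Since $\Gamma^{-1}(t)\to\infty$ as $t\to1$, we have $u_+<1$.

\begin{theorem}[Limiting risk]\label{thm:limit}
Consider a convergent sequence. If $u_-=u_+=u_*$, then for every fixed $M$,
\[
 \risk/\kappa^2\longrightarrow1-u_*^2 .
\]
The limit is attained by the posterior mean under zero activity and
uniform labels of composition $b$. In general
$\liminf\risk/\kappa^2\ge1-u_+^2$, and for $M=0$ also
$\limsup\risk/\kappa^2\le1-u_-^2$.
\end{theorem}

Ties are exceptional. There is none if $\xi=0$. Otherwise, replace $\xi$
by $t\xi$. The maximum is convex in $t$, with one-sided derivatives
$\xi(u_-)$ and $\xi(u_+)$, so a tie occurs for at most countably many $t$.
In Tseng's model there are no ties.

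\begin{corollary}[Complementary probabilities]\label{cor:symmetric}
Let $\mu=0$, $r\to\infty$, $\Lambda\to\Lambda_\infty<\infty$ and
$K/m^2\to\rho<\infty$. Then $\risk\to\kappa^2(1-u_*^2)$, where $u_*$ is
the largest solution of
\[
 u=\Gamma_0\bigl(\sinh^2(\tau/2)\,(\Lambda_\infty+4\rho u)\bigr).
\]
The limit equals $\kappa^2$ if and only if $\Lambda_\infty=0$ and
$4\rho\sinh^2(\tau/2)\le1$.
\end{corollary}

\begin{corollary}[Unequal edge variances]\label{cor:jump}
Let $b=0$, and let $\theta$ and $J_2$ have nonzero finite limits, denoted
by the same letters. Every maximizer of $\Phi$ solves
\[
 u=\Gamma_0\Bigl(\frac{J_2u}{1-\theta^2u^2}\Bigr).
\]
There is a critical value $J_*$, depending only on $\theta$, with
\[
 1-\theta^2\le J_*\le
 \min\Bigl\{1,\frac{4\theta^2\log2}{-\log(1-\theta^2)}\Bigr\}.
\]
If $J_2<J_*$, then $u_+=0$. If $J_2>J_*$, then $u_->0$ and
$u_-^2\ge(1-J_2)/\theta^2$. In particular, for $\theta^2\ge0.93$ we have
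$J_*<1$ and the limiting risk jumps at $J_*$.
\end{corollary}

Complementing the graph changes the signs of $\mu,\tau,\alpha$, so the
proofs assume $\mu\le0$. Then $p\asymp q\asymp v\asymp|\kappa|$ and
$1-p\asymp1-q\asymp1$. Implied constants depend on $\tau$, $M$ and any
bounds that have been assumed. The condition $\theta\to0$ is equivalent to
$\mu\to0$, and it keeps $p,q$ away from $0$, $1/2$ and $1$. Activity is
zero unless stated otherwise.

\section{Information in one block of counts}\label{sec:block}
Fix two groups $g\ne h$, with label vectors $a$ and $c$, and put
$S=(a,c)$. Their reports about each other are the row sums $R$ and column
sums $C$ of an $m\times m$ block with total $N$. Let $P_S$ be the law of
$(R,C)$. Because the composition is fixed, the law of $R$ depends only on
$a$, that of $C$ only on $c$, and that of $N$ on neither.

The \emph{decoupled} law $P_S^\circ$ draws $N$ and then draws $R$ and $C$
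independently given $N$. The number
\[
 \iota_{gh}=\KL(P_S\Vert P_S^\circ)=I(R;C\mid N)
\]
is the same for every $S$. Define
\[
 \Psi(t)=-\tfrac12\log(1-\theta^2t)+\frac{2\kappa^2}{mv}\,t,
 \qquad\text{so that}\qquad \xi(u)=\lim\frac Km\Psi(u^2).
\]

\begin{proposition}[Dependence between the margins]\label{prop:dependence}
Suppose $m^2v\to\infty$.
\begin{enumerate}
\item[(a)] $I(R;C)\lesssim\log(m^2v)$ for any fixed labels. This also
holds for rectangular blocks with sides at most $m$.
\item[(b)] If $|b_g|,|b_h|\le m/2$, then $\iota_{gh}=O(1)$.
\item[(c)] If $|b_g|+|b_h|=o(m)$, then $\iota_{gh}\le\Psi(1)+o(1)$.
\item[(d)] If $b_g=b_h=0$ and $\theta\to0$, then $\iota_{gh}\le\Psi(1)+o(1/m)$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:dependence} proves this by cutting the block into four
homogeneous parts. Given their totals, the two margins are almost
independent. What remains is a computation of one-dimensional entropies.

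\paragraph{Contrasts that exhaust the dependence.}
For $w,w'\in[-1,1]^m$, write $[w,w']=w^\top w'/m$, and let $\tilde w$ be
$w$ minus its average entry. With $U_i=R_i-m(p+q)/2$, set
\[
 x_1(w)=\frac{\sum_i\tilde w_iU_i}{m\sqrt v},\qquad
 x_2(w)=\frac{\sum_i\tilde w_iU_i^2}{mv\sqrt{2m}} .
\]
Define $y_1,y_2$ in the same way from the columns. Edge $ij$ has variance
$v(1+\theta a_ic_j)$, so
\begin{equation}\label{eq:linear}
 \begin{gathered}
 \E_Sx_1(w)=\beta_h[\tilde w,a],\qquad \E_Sy_1(z)=\beta_g[\tilde z,c],\\
 \Cov_S(x_1(w),y_1(z))=\theta[\tilde w,a][\tilde z,c].
 \end{gathered}
\end{equation}
These two statistics are sums of independent edges. Their centered fourth
moments are $O(1+1/(m^2v))$.

Now suppose $b_g=b_h=0$ and $\theta\to0$. All four statistics have bounded
moments of every order. Only the shared edge contributes to a mixed third
moment, which gives
\[
 \E_Sx_2(w)y_1(z)=\E_Sx_1(w)y_2(z)=\vartheta[w,a][z,c],\qquad
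 \vartheta=\frac{v_p(1-2p)-v_q(1-2q)}{2v^{3/2}\sqrt{2m}} .
\]
Here $\vartheta^2=(2+o(1))\kappa^2/(mv)$. Put
$\epsilon=(\theta^2+2\vartheta^2)^{1/2}$ and
\[
 F(w,z)=\epsilon^{-1}\{\theta x_1(w)y_1(z)
   +\vartheta x_2(w)y_1(z)+\vartheta x_1(w)y_2(z)\}.
\]
Then
\begin{equation}\label{eq:cubic}
 \E_SF(w,z)=\epsilon[w,a][z,c].
\end{equation}
By H\"older's inequality, $F$ has bounded moments under both $P_S$ and
$P_S^\circ$. Let $\dH^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2$. For any
statistic $T$, Cauchy--Schwarz gives
\begin{equation}\label{eq:hellinger}
 (\E_PT-\E_{P'}T)^2\le2\dH^2(P,P')\,(\E_PT^2+\E_{P'}T^2).
\end{equation}

These contrasts account for all the dependence that
Proposition~\ref{prop:dependence}(c) and (d) allow. They therefore
determine the likelihood ratio, and with it the value of the block under
any prior with small correlations.

\paragraph{The value of a block.}
Let $\pi$ be a prior on $S$ with the given compositions. Write
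$\langle\cdot\rangle$ for its average, and put
\[
 \hat a=\langle a\rangle,\quad \hat c=\langle c\rangle,\quad
 u_g=[\hat a,\hat a],\quad u_h=[\hat c,\hat c].
\]
Let $I_\pi$ and $I_\pi^\circ$ be the mutual information between $S$ and
$(R,C)$ under $P_S$ and $P_S^\circ$, respectively. For independent draws
$a,a'$ from $\pi$,
\begin{equation}\label{eq:overlap}
 \bigl\langle([a,a']-u_g)^2\bigr\rangle
 =\frac{\|\Cov_\pi(a)\|_F^2+2\hat a^\top\Cov_\pi(a)\hat a}{m^2}
 \le\frac{3\|\Cov_\pi(a)\|_F}m .
\end{equation}

\begin{proposition}[Value of one block]\label{prop:value}
Suppose $m^2v\to\infty$. Assume either that $\theta\to0$ and $b_g=b_h=0$,
or that $\theta$ has a nonzero limit and $\beta_g,\beta_h$ are bounded.
Then $I_\pi+I_\pi^\circ\lesssim\Psi(1)$ for all priors. For any sequence
of priors with $\|\Cov_\pi(S)\|_F=o(m)$,
\[
 I_\pi-I_\pi^\circ=\Psi(1)-\Psi(u_gu_h)+o(\Psi(1)).
\]
Moreover, updating such a prior by either version of the block changes
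$u_g$ and $u_h$ by $o(1)$ in $L^1$.
\end{proposition}

The proof is in Appendix~\ref{app:value}.

\section{From one block to the whole survey}\label{sec:survey}
Give $s$ the uniform prior on composition $b$. Permutations within groups
act transitively on these labelings, and the posterior mean of $P_{0,s}$
is equivariant. Its loss thus has the same law under every $s$, so it is
minimax when $M=0$. If $s'$ is a posterior draw given $Y$ and
$\varrho=s^\top s'/r$, then
\begin{equation}\label{eq:bayes}
 \risk=\frac{r\kappa^2}{r-1}\,(1-\E\varrho^2)\qquad(M=0).
\end{equation}

Fix a convergent sequence. Then $\Lambda/r\lesssim1/(rv)\to0$, so
$b_g=o(m)$ uniformly outside a set of $o(K)$ groups. Also $m^2v\to\infty$.
Indeed, along a subsequence with $v\to0$ we have $|\theta|\to\tanh|\tau|$,
hence $K\lesssim m$ and $m^2v\gtrsim rv$. Along a subsequence with
$v\gtrsim1$ we have $K\lesssim m^2$, hence $m\to\infty$.

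\paragraph{Regular groups.}
We will apply Proposition~\ref{prop:value} to random priors satisfying
\begin{equation}\label{eq:pinned}
 \E\|\Cov_\pi(S)\|_F^2\le2m^{3/2}.
\end{equation}
The proposition holds along arbitrary sequences. Its conclusions
therefore hold in mean, uniformly over such priors and over
$|\beta_g|,|\beta_h|\le B$, for each fixed $B$. By diagonalization they
still hold for some $B=B_r\to\infty$ with $B_r^2=o(m)$.

If $\xi=0$, no group is called \emph{regular}. If $\xi\ne0$, group $k$ is
regular when $b_k=0$ in the case $\theta\to0$, and when
$|\beta_k|\le B_r$ otherwise. For $\xi\ne0$ we have $K\Psi(1)\asymp m$.
Since $\sum_k\beta_k^2\lesssim m$, all but $o(K)$ groups are then regular.
A pair of groups is regular if both groups are. In every case,
\begin{equation}\label{eq:irregular}
 \sum_{\{g,h\}\text{ not regular}}\iota_{gh}=o(r).
\end{equation}

To verify this, use Proposition~\ref{prop:dependence}. If $\theta\to0$,
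then $\Lambda$ is bounded. The $O(Km)$ pairs containing an unbalanced
group contribute $o(1)$ each by (c). Balanced pairs enter the sum only if
$\xi=0$, and then contribute $O(K^2\Psi(1))=o(r)$ by (d). Suppose instead
that $\theta$ has a nonzero limit. The $O(1/(mv))$ groups with
$|b_k|>m/2$ contribute $O(r\log(m^2v)/(m^2v))$ by (a). Every other pair
contributes $O(1)$ by (b). The sum has $O(Km/B_r^2)$ such pairs if
$\xi\ne0$, and at most $K^2=o(r)$ if $\xi=0$.

\paragraph{Modified surveys.}
A \emph{profile} is a power series $\zeta$ with nonnegative coefficients,
no constant term and radius of convergence greater than one. Choose
vectors $\varphi(a)$, for $a\in\{-1,1\}^m$, with
$\varphi(a)^\top\varphi(a')=m\zeta([a,a'])$. The \emph{Gaussian channel
with profile $\zeta$} reveals $\varphi(s_g)$ plus independent standard
Gaussian noise for each group, where $s_g$ is the label vector of $G_g$.
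Observing two independent channels is equivalent to adding their profiles.

We use two standard identities. If a channel with profile $\lambda\zeta$
is added to any data, the I--MMSE formula \citep{guo2005} gives
\begin{equation}\label{eq:immse}
 \frac{d}{d\lambda}\,\frac2rH(s\mid\text{data})
 =-\zeta(1)+\frac1K\sum_g\E\,\zeta([s_g,s_g']),
\end{equation}
with $s'$ a posterior draw. The right side is nondecreasing in $\lambda$.
The profile $\omega x$ reveals $\sqrt\omega\,s_i+Z_i$ for every node.
For this profile, Gaussian integration by parts gives
\[
 \frac d{d\omega}\E\langle s_i\rangle^2=\sum_j\E\Cov(s_i,s_j)^2,
\]
where means and covariances are posterior ones; see
\citet{elalaoui2022}. The integral over $\omega$ is at most one. Hence the
posterior of $(s_g,s_h)$ satisfies \eqref{eq:pinned} whenever $\omega$ is
uniform on an interval of length at least $m^{-1/2}$. This use of side
information follows \citet{montanari2008}.

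Now treat the regular pairs independently as follows. With probability
$\delta$, erase both margins of the block. Otherwise draw them from $P_S$
with probability $t$ and from $P_S^\circ$ with probability $1-t$. Reveal
these choices, keep all other counts, and add a Gaussian channel with
profile $\zeta$. Let $\cH_t(\delta,\zeta)$ be the conditional entropy of
$s$ divided by $r$. Thus $\cH_1(0,0)=H(s\mid Y)/r$.

In the scalar experiment, erase each report about a regular group with
probability $\delta$. Let $\sh_\delta(\gamma)$ be the conditional entropy
of $\sg$ given the remaining reports and $\sqrt\gamma\,\sg+Z$. It is
convex in $\gamma$, with slope in $[-1/2,0]$. Put
\[
 \cS_\delta(u)=\inf_{\gamma\ge0}\{2\sh_\delta(\gamma)+\gamma(1-u)\},
 \qquad0\le u\le1 .
\]
Report $k$ carries information $O(\beta_k^2/m)$ by Lemma~\ref{lem:row},
so $0\le\sh_\delta-\sh_0\lesssim\delta$. The functions $\sh_0$ converge
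pointwise to a function $\sh$ with $2\sh'=\Gamma-1$. The convergence is
uniform, because all these functions decrease continuously to zero.
Consequently, uniformly in $u$,
\begin{equation}\label{eq:S}
 \cS_\delta(u)=\cS(u)+O(\delta)+o(1),\qquad
 \cS(u)=2\sh(0)-\int_{u_0}^{\max\{u,u_0\}}\Gamma^{-1}(t)\,dt .
\end{equation}
The largest maximizer of $\cS+\xi$ on $[0,1]$ is $u_+$. If $\xi\ne0$, the
smallest is $u_-$.

\begin{lemma}[Decoupled survey]\label{lem:decoupled}
Fix $\delta$ and an even profile $\zeta$, and let
$\zeta_1(x)=\omega x+\zeta(x)$. Uniformly for bounded $\omega\ge0$,
\begin{align*}
 \cH_0(\delta,\omega x)&\ge\sh_\delta(\omega)-o(1),\\
 2\cH_0(\delta,\zeta_1)&\le\max_{0\le u\le1}
       \{\cS_\delta(u)+\zeta_1(u)-\zeta_1(1)\}+o(1).
\end{align*}
\end{lemma}

Appendix~\ref{app:decoupled} proves the lemma. Restoring the dependence
within the blocks has the same effect as adding the profile $(1-\delta)\xi$.

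\begin{proposition}[Conditional entropy]\label{prop:entropy}
Fix $\delta\in[0,1)$ and $\omega,\lambda\ge0$. With
$\zeta_0(x)=\omega x+\lambda x^4$ and $\zeta_1=\zeta_0+(1-\delta)\xi$,
\[
 2\cH_1(\delta,\zeta_0)\le\max_{0\le u\le1}
       \{\cS_\delta(u)+\zeta_1(u)-\zeta_1(1)\}+o(1).
\]
If $\lambda=0$, the two sides differ by $o(1)$.
\end{proposition}

\begin{proof}
For a profile $\zeta$, let
$E(t)=2\E\,\cH_t(\delta,\zeta_0+(1-t)\zeta+\omega'x)$, with $\omega'$
uniform on $[0,m^{-1/2}]$. The last term changes each entropy by $o(1)$
and ensures \eqref{eq:pinned}. The derivative of $\cH_t$ in the coupling
probability is
\[
 -\frac{1-\delta}r\sum_{\{g,h\}\text{ regular}}\E(I_\pi-I_\pi^\circ),
\]
where $\pi$ is the posterior of $(s_g,s_h)$ given everything except that
block. Proposition~\ref{prop:value} evaluates each term. It also lets us
compute $u_g,u_h$ from the full posterior. Together with
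\eqref{eq:immse} and \eqref{eq:overlap}, this gives, uniformly in $t$,
\[
 E'(t)=(1-\delta)\E\Bigl\{\frac1{K^2}\sum_{g,h}\xi(\sqrt{u_gu_h})-\xi(1)\Bigr\}
   +\E\Bigl\{\zeta(1)-\frac1K\sum_g\zeta(u_g)\Bigr\}+o(1).
\]
Write $\xi(u)=\sum_j\xi_ju^{2j}$, with $\xi_j\ge0$, and put
$\bar u=K^{-1}\sum_gu_g$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 \xi(\bar u)\le\frac1{K^2}\sum_{g,h}\xi(\sqrt{u_gu_h})
 =\sum_j\xi_j\Bigl(\frac1K\sum_gu_g^j\Bigr)^2\le\frac1K\sum_g\xi(u_g).
\end{equation}

Take $\zeta=(1-\delta)\xi$. The right inequality gives $E'(t)\le o(1)$,
and Lemma~\ref{lem:decoupled} proves the upper bound.

For the lower bound let $\lambda=0$, fix $u\in[0,1]$, and take
$\zeta(x)=\gamma x$ with $\gamma=(1-\delta)\xi'(u)$. The left inequality in
\eqref{eq:jensen} and the convexity of $\xi$ give
\[
 E'(t)\ge(1-\delta)\{\xi(u)-\xi(1)\}+\gamma(1-u)-o(1).
\]
By Lemma~\ref{lem:decoupled}, uniformly in $u$,
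\[
 E(1)\ge2\sh_\delta(\omega+\gamma)+(\omega+\gamma)(1-u)
        +\zeta_1(u)-\zeta_1(1)-o(1).
\]
The first two terms sum to at least $\cS_\delta(u)$.
\end{proof}

\paragraph{No estimator does better.}
For $\lambda>0$, identity \eqref{eq:immse}, its monotonicity and Jensen's
inequality give
\[
 2\cH_1(0,\lambda x^4)-2\cH_1(0,0)\ge\lambda(\E\varrho^4-1).
\]
By Proposition~\ref{prop:entropy} and \eqref{eq:S}, $\limsup\E\varrho^4$
is at most
\[
 \lambda^{-1}\bigl[\max_u\{\cS(u)+\xi(u)+\lambda u^4\}
                  -\max_u\{\cS(u)+\xi(u)\}\bigr].
\]
This quotient is at most $u_\lambda^4$, where $u_\lambda$ attains the
first maximum. As $\lambda\to0$, every limit point of $u_\lambda$
maximizes $\cS+\xi$. Therefore
\begin{equation}\label{eq:upper-overlap}
 \limsup\E\varrho^4\le u_+^4 .
\end{equation}

\paragraph{The posterior mean attains the bound.}
We next show
\begin{equation}\label{eq:lower-overlap}
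 \liminf\E\varrho^2\ge u_-^2 .
\end{equation}
If $\xi=0$, then $u_-=u_0$. Put $\hat s_i=\tanh\sum_k\ell_k(Y_{ik})$.
Two uniformly chosen nodes and their reports approach two independent
scalar experiments in total variation (Appendix~\ref{app:decoupled}).
The average of $\E(s_is_j-\hat s_i\hat s_j)^2$ therefore tends to
$1-u_0^2$, which proves \eqref{eq:lower-overlap}.

Suppose $\xi\ne0$. We first obtain the required overlap with a little
side information, and then remove that information. Fix small
$\delta,\omega>0$. Let $Y^\delta$ be the survey after erasures. Let
$\bar u(\delta,\omega)$ be $r^{-1}$ times the squared norm of the
posterior mean of $s$, given $Y^\delta$ and the channel $\omega x$.
If $u^\delta$ maximizes $\cS_\delta+(1-\delta)\xi$, then \eqref{eq:immse}
and Proposition~\ref{prop:entropy} give
\begin{equation}\label{eq:side}
 \omega\{1-\E\bar u(\delta,\omega)\}
 \le2\cH_1(\delta,0)-2\cH_1(\delta,\omega x)\le\omega(1-u^\delta)+o(1).
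\end{equation}
By \eqref{eq:S}, $\liminf_{\delta\to0}\liminf_{r\to\infty}u^\delta\ge u_-$.

Choose $\delta'$ uniformly in $[0,\delta]$ and $\omega'$ uniformly in
$[\omega,2\omega]$, and put $\Xi=\sqrt{\omega'}s+Z$ for a standard normal
vector $Z$. Let $Y_{gh}$ be the two margins of a regular block, and let
$Y_{-gh}$ be $Y^{\delta'}$ without that block. The derivative of
$I(s;\Xi\mid Y^{\delta'})$ in $\delta'$ is the sum over regular pairs of
\[
 I(s;\Xi\mid Y_{-gh})-I(s;\Xi\mid Y_{-gh},Y_{gh})=I(\Xi;Y_{gh}\mid Y_{-gh}).
\]
We have $0\le I(s;\Xi\mid Y^{\delta'})\le\omega r$ and $r\asymp K^2\Psi(1)$.
Hence $I(\Xi;Y_{gh}\mid Y_{-gh})$ is $O(\Psi(1)\omega/\delta)$ on average
over $\delta'$, $\omega'$ and regular pairs.

Given $Y_{-gh}$, draw two independent copies of $\Xi$. Let $\pi,\pi'$ be
the resulting posteriors of $S$, with means $(\hat a,\hat c)$ and
$(\hat a',\hat c')$. Both satisfy \eqref{eq:pinned}. Let $P_\pi,P_{\pi'}$
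be the corresponding mixtures of the laws $P_S$. The triangle inequality
and $\dH^2\le\KL$ give
\[
 \E\dH^2(P_\pi,P_{\pi'})\le4I(\Xi;Y_{gh}\mid Y_{-gh}).
\]

Keep only the regular pairs with $|\beta_g|,|\beta_h|\le B$, for fixed $B$.
This omits a fraction $O(B^{-2})+o(1)$ of all pairs. If $\theta\to0$,
compare the mean of $F(\hat a,\hat c)$ under the two mixtures. Otherwise
compare the covariance of $x_1(\hat a)$ and $y_1(\hat c)$. Divide by
$\epsilon$ in the first case and by $\theta$ in the second. By
\eqref{eq:linear}, \eqref{eq:cubic} and \eqref{eq:pinned}, the result is
$u_gu_h$ under $P_\pi$ and $[\hat a,\hat a'][\hat c,\hat c']$ under
$P_{\pi'}$, up to $o(1)$ in $L^1$. Apply \eqref{eq:hellinger} to $F$, or
to $x_1$, $y_1$ and $x_1y_1$. This gives
\[
 \E\bigl|u_gu_h-[\hat a,\hat a'][\hat c,\hat c']\bigr|
 \le O_B\bigl(\Psi(1)^{-1/2}\bigr)\,\E\dH(P_\pi,P_{\pi'})+o(1).
\]
On the other hand, by Jensen's inequality and \eqref{eq:pinned},
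\begin{align*}
 m^{-2}\E\|\E(ac^\top\mid Y)\|_F^2
 &\ge m^{-2}\E\|\E(ac^\top\mid Y_{-gh})\|_F^2\\
 &=m^{-2}\E\tr\bigl(\langle ac^\top\rangle_\pi^\top
                   \langle ac^\top\rangle_{\pi'}\bigr)
 =\E\bigl([\hat a,\hat a'][\hat c,\hat c']\bigr)+o(1).
\end{align*}
The average of the left side over all pairs $(g,h)$ is $\E\varrho^2$.
By Proposition~\ref{prop:value} we may restore the omitted block when
computing $u_g,u_h$. Thus
\[
 \E\varrho^2\ge\E\bar u(\delta',\omega')^2
       -O_B\bigl(\sqrt{\omega/\delta}\bigr)-O(B^{-2})-o(1).
\]
More data increases $\E\bar u$, so by \eqref{eq:side} the first term is at
least $(u^\delta)^2-o(1)$. Let $r\to\infty$, then $\omega\to0$, then
$B\to\infty$ and $\delta\to0$. This proves \eqref{eq:lower-overlap}.

\paragraph{Restoring the activities.}
In $\Theta_r(M;b)$ we have $\|\alpha\|_2^2\le M^2/\{v(r-2)\}\to0$.
Hence $\sigma'\lesssim v$ within distance $2|\alpha_i+\alpha_j|$ of
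$\mu\pm\tau$. The log second moment of the likelihood ratio of one edge
is a second difference of $\log(1+e^x)$ with step $\alpha_i+\alpha_j$.
It is therefore $O(v(\alpha_i+\alpha_j)^2)$, and the likelihood ratio of
the whole graph has second moment $O(1)$. For every event $\mathcal E$,
uniformly over the class,
\begin{equation}\label{eq:activity}
 \Prob_{\alpha,s}(\mathcal E)\lesssim\Prob_{0,s}(\mathcal E)^{1/2},\qquad
 L_r(P_{\alpha,s},P_{0,s})\lesssim v/r^2=o(\kappa^2).
\end{equation}
Consider an estimator with values between $p$ and $q$. Suppose that
$L_r/\kappa^2$ converges in probability to a constant at zero activity,
uniformly in $s$. By \eqref{eq:activity}, its worst-case normalized risk
over $\Theta_r(M;b)$ converges to the same constant.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The two bounds at $M=0$ follow from \eqref{eq:bayes},
\eqref{eq:upper-overlap} and \eqref{eq:lower-overlap}. The lower bound
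extends to all $M$ by inclusion. If $u_-=u_+=u_*$, the same inequalities
give $\E(\varrho^2-u_*^2)^2\to0$. The normalized loss of the posterior
mean is
\[
 \frac r{r-1}\bigl\langle1-2(s^\top s'/r)^2+(s'^\top s''/r)^2\bigr\rangle,
\]
where the average is over two independent posterior draws. Both overlaps
have the law of $\varrho$. The normalized loss thus tends to $1-u_*^2$ in
probability, and \eqref{eq:activity} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
If $J$ does not diverge, there is a convergent subsequence. Along it,
$\liminf\risk/\kappa^2\ge1-u_+^2>0$.

Suppose $J\to\infty$. By \eqref{eq:activity} we may assume zero activity,
and we may pass to subsequences. If $J_1\to\infty$, estimate $s_i$ by the
sign of
\[
 \sum_k\beta_k\{Y_{ik}-m(p+q)/2+p\one_{\{i\in G_k\}}\}.
\]
This sum has mean $s_im\sqrt vJ_1$ and variance at most $2m^2vJ_1$. The
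sign is wrong with probability at most $2/J_1$.

Otherwise assume that $J_1$ is bounded and $\theta$ converges. Then
$K/m\to\infty$ and $\Lambda=o(r)$. If $\theta\to0$, keep the balanced
groups and use the contrast $F$. If not, keep the groups with
$\beta_k^2\le|\theta|/2$ and use $F(w,z)=x_1(w)y_1(z)$, whose mean is
$(\theta+\beta_g\beta_h)[\tilde w,a][\tilde z,c]$. In both cases only
$O(m)=o(K)$ groups are discarded.

For two labelings $S,S'$ of a retained block, put
$d_{gh}=\|\tilde a\tilde c^\top-\tilde a'\tilde c'^\top\|_F^2/m^2$.
The mean of $F(a,c)-F(a',c')$ differs between them by $\epsilon d_{gh}$
in the first case, and by at least $|\theta|d_{gh}/2$ in the second.
By \eqref{eq:hellinger} and the moment bounds of Section~\ref{sec:block},
\[
 \dH^2(P_S,P_{S'})\gtrsim d_{gh}^2\,\frac r{K^2}\min\{J_2+J_3,\,rv\}.
\]
Fix $\eta>0$ and suppose $L_r(P_{0,s'},P_{0,s})\ge\eta\kappa^2$.
Centering within groups moves a labeling by squared distance
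$\Lambda=o(r)$. Hence, eventually, $\sum d_{gh}\gtrsim\eta K^2$ and
$\sum d_{gh}^2\gtrsim\eta^2K^2$ over the retained pairs. Blocks are
independent, so the Hellinger affinity of the two laws of $Y$ is
eventually below $e^{-r}$. This affinity bounds the probability under $s$
that $s'$ has likelihood at least that of $s$. A union bound over at most
$2^r$ labelings shows that maximum likelihood at composition $b$ is
consistent.
\end{proof}

\section{How many groups does a questionnaire need?}\label{sec:design}
The corollaries use two facts from \citet{dam2017}: $\Gamma_0$ is
strictly concave, and $\Gamma_0'(0)=1$. In both corollaries
\eqref{eq:gaussian} applies, and we write $J_1,J_2,J_3$ for the limits.

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
Here $\theta=0$ and $\kappa^2/v=\sinh^2(\tau/2)$. On $(u_0,1)$ the
derivative $\Phi'(u)$ has the sign of $\Gamma_0(J_1+J_3u)-u$.
If $J_3=0$, the only maximizer is $u_0=\Gamma_0(J_1)$. Otherwise this
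function is strictly concave, nonnegative at $u_0$ and negative at one.
Its largest zero is therefore the only maximizer. That zero is $0$
exactly when $J_1=0$ and $J_3\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
Here $J_1=J_3=u_0=\Phi(0)=0$. The fixed-point equation holds at zero, and
elsewhere it says $\Phi'(u)=0$. Let $J_*=\inf\{J_2:\max\Phi>0\}$. For
$u>0$, $\Phi(u)$ is strictly increasing in $J_2$. Hence $u_+=0$ below
$J_*$ and $u_->0$ above it. Since $\Gamma_0(\gamma)\le\gamma$,
\[
 \Phi(u)\le\frac{u^2}2\Bigl(\frac{J_2}{1-\theta^2u^2}-1\Bigr).
\]
A nonzero maximizer must therefore satisfy $u^2\ge(1-J_2)/\theta^2$, and
$J_*\ge1-\theta^2$. The upper bounds on $J_*$ follow from
$\Phi(u)=(J_2-1+o(1))u^2/2$ near zero and from $\Phi(1)=\xi(1)-2\log2$.
The second upper bound decreases in $\theta^2$ and is below one at
$\theta^2=0.93$.
\end{proof}

For balanced groups, Theorem~\ref{thm:consistency} gives the following
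requirements.
\[
\begin{array}{lcc}
 \text{Link probabilities}&\text{Leading term}&\text{Consistency holds exactly when}\\
 \hline
 \text{fixed, }p+q=1&J_3&K/r^{2/3}\to\infty\\
 \text{fixed, }p+q\ne1&J_2&K/r^{1/2}\to\infty\\
 p,q\to0,\ rp\to\infty&J_2&K/r^{1/2}\to\infty
\end{array}
\]
The scale $r^{2/3}$ is thus confined to the window $|p+q-1|=O(m^{-1/2})$.
In a sparse network, $\theta\to\tanh\tau$. The normalized limiting risk
at $b=0$ then depends only on $\tau$ and $\lim K/m$. A larger expected
degree does not compensate for a coarse questionnaire. The jump in
Corollary~\ref{cor:jump} occurs, for instance, at $p=1/2$ and $q=1/250$.

We have not determined the risk at a tie, or at bounded expected degree.
Our estimator also uses the composition and a sum over exponentially many
labelings. When $J_*<J_2<1$, the counts are informative, yet zero is a
stable solution of the fixed-point equation. Can any polynomial-time
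estimator improve on the constant estimate in that interval?

\clearpage
\appendix

\section{The margins of a homogeneous matrix}\label{app:margins}
Choose uniformly an $n\times l$ binary matrix with $N$ ones. Let
$\chi_N^2$ be the chi-square divergence of the joint law of its margins
$(R,C)$ from the product of their laws. Constants in this appendix are
absolute.

\begin{lemma}[Independence given the total]\label{lem:margins}
There is an $n_0$ such that, for all $l\ge n\ge n_0$,
\[
 \sum_{N=0}^{nl}\chi_N^2\lesssim1,\qquad
 \chi_N^2\lesssim\frac1{1+|nl-2N|}.
\]
Consequently, for independent $\Ber(t)$ entries, $I(R;C\mid N)$ is bounded
and tends to zero uniformly in $t$ as $nl\to\infty$. It is $O(1/(nl))$
when $t$ is kept a fixed distance from $1/2$.
\end{lemma}

\begin{proof}
\emph{A trace.} On functions of an $n\times l$ binary matrix, with the
counting inner product, let $\Pi_R$ average over permutations within rows
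and $\Pi_C$ over permutations within columns. These are the orthogonal
projections onto functions of $R$ and of $C$. Both preserve the space
$\mathcal V_N$ of functions supported on matrices with $N$ ones.
Normalized indicators form orthonormal bases of their ranges. Writing
$\#$ for the number of matrices with the given margins, we get
\[
 \tr(\Pi_R\Pi_C|_{\mathcal V_N})
 =\sum_{R,C}\frac{\#(R,C)^2}{\#R\ \#C}=1+\chi_N^2 .
\]

For $N<nl/2$, the inclusion map $\mathcal V_N\to\mathcal V_{N+1}$, which
sums over the ways of deleting a one, is injective. It commutes with all
permutations of entries. Its image and the orthogonal complement of its
image are thus invariant under both projections. The trace on the image
is $1+\chi_N^2$. The trace on the complement is nonnegative, being that of
a product of two orthogonal projections. Hence $\chi_N^2\le\chi_{N+1}^2$.
Since $\chi_N^2=\chi_{nl-N}^2$, the second bound follows from the first.
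It remains to prove
\begin{equation}\label{eq:trace}
 \tr(\Pi_R\Pi_C)\le(nl+1)\{1+O(1/(nl))\}.
\end{equation}

\emph{A positive integral.} Identify the function space with
$(\mathbb C^2)^{\otimes nl}$. By Schur's lemma, the projection onto the
symmetric tensors in $(\mathbb C^2)^{\otimes k}$ is
$(k+1)\E(ww^*)^{\otimes k}$, for a uniform unit vector
$w\in\mathbb C^2$ \citep{harrow2013}. Apply this to every row and every
column. With independent uniform unit vectors $u_1,\dots,u_n$, we obtain
\[
 \tr(\Pi_R\Pi_C)=(l+1)^n\,\E_uA^l,\qquad
 A=(n+1)\E_wf(w),\quad f(w)=\prod_i|u_i^*w|^2 .
\]
The number $(nl+1)\E_wf(w)^l$ is the squared norm of the symmetric part
of $\bigotimes_iu_i^{\otimes l}$. Each $w^{\otimes nl}$ is a symmetric
unit tensor, so this number is at least $\max f^l$. With $T=A/\max f$,
it follows that
\[
 \tr(\Pi_R\Pi_C)\le(nl+1)\,\E_{u,w}\{(l+1)^nf(w)^l\,T^l\}.
\]

By unitary invariance, fix $w=w_0=(1,0)$. The factor $(l+1)^nf(w_0)^l$ is
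a probability density for the $u_i$, and from now on $\E$ refers to it.
Write $u_i\propto(1,z_i)$. Under this density the $z_i$ are independent
with uniform phases, and $(l+1)\log(1+|z_i|^2)$ is standard exponential.
Put
\[
 D=\sum_i\log(1+|z_i|^2),\qquad\Sigma=\sum_i|z_i|^2,\qquad
 z_0=\frac1n\sum_iz_i .
\]
Then $f(w_0)=e^{-D}$, and
\begin{equation}\label{eq:zmoments}
 \E e^{tlD}\le(1-t)^{-n}\quad(0\le t<1),\qquad
 \E|z_i|^{2k}=\binom lk^{-1}\quad(k\le l).
\end{equation}
We must show that $\E T^l\le1+O(1/(nl))$.

\emph{Large $D$.} The function $d(u,w)=(1-|u^*w|^2)^{1/2}$ satisfies the
triangle inequality, and $\sum_id(u_i,w_0)^2\le D$. Thus
\[
 f(w)\le\exp\Bigl\{-\sum_id(u_i,w)^2\Bigr\}\le\exp\{D-n\,d(w,w_0)^2/2\}.
\]
For uniform $w$, the variable $d(w,w_0)^2$ is uniform on $[0,1]$. Hence
\[
 T\le(n+1)\int_0^1\min\{1,e^{2D-nt/2}\}\,dt\le8D+4 .
\]
Choose $D_0\ge8$ so that $8D+4\le e^{D/4}$ for $D\ge D_0$. Then
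\eqref{eq:zmoments} gives
$\E(T^l;D>D_0)\le e^{-lD_0/4}2^n\le e^{-l}$.

\emph{Bounded $D$.} On $D\le D_0$ we have
$\Sigma\le e^D-1\lesssim D\lesssim1$. For large $n_0$,
$|z_0|\sqrt\Sigma\le\Sigma/\sqrt n\le1/2$. A unitary change of basis gives
$u_i\propto(1,y_i)$ with $y_i=(z_i-z_0)/(1+\overline{z_0}z_i)$. Let $e_k$
be the elementary symmetric polynomials of the $y_i$. The number $A$ is
the squared norm of the symmetric part of $\bigotimes_iu_i$. Bounding
$\max f$ below by the value of $f$ at the new first basis vector gives
\[
 T\le\sum_{k=0}^n|e_k|^2\Big/\binom nk .
\]

We have $\sum_i|y_i|^2\le4\Sigma$ and $y_i=z_i-z_0-\overline{z_0}z_iy_i$.
Therefore $|e_1|\le2|z_0|\Sigma$ and $|y_i-z_i|\lesssim|z_0|$. The identity
$2e_2=e_1^2-\sum_iy_i^2$ then gives
\[
 |e_2|\lesssim\Bigl|\sum_iz_i^2\Bigr|+|z_0|\sqrt{n\Sigma}.
\]
On the circle $|t|^2=k/\Sigma$,
\[
 \prod_i|1+ty_i|^2\le\exp\{2|te_1|+4|t|^2\Sigma\}\le e^{6k}.
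\]
Cauchy's estimate and $\binom nk\ge(n/k)^k$ give
$|e_k|^2/\binom nk\le(e^6\Sigma/n)^k$. We use this for $k\ge3$. Altogether,
$T^l\le e^X$ on $D\le D_0$, where $X$ is a constant multiple of
\[
 l\Bigl\{\frac{|\sum_iz_i^2|^2}{n^2}+\frac{|z_0|^2\Sigma}n
            +\frac{\Sigma^3}{n^3}\Bigr\}.
\]

The variables $z_i$ and $z_i^2$ are centered, so \eqref{eq:zmoments} gives
\[
 \Bigl\|\sum_iz_i^2\Bigr\|_4^2\lesssim\frac n{l^2},\qquad
 \|z_0\|_8^2\lesssim\frac1{nl},\qquad\|\Sigma\|_6\lesssim\frac nl .
\]
Hence $\|X\|_2\lesssim1/(nl)$. On $D\le D_0$ we also have
$X\lesssim lD/n^2$, so $X\le lD/(4n)$ for large $n_0$. Thus
$\E(e^{2X};D\le D_0)\le2$. The inequality $e^X\le1+Xe^X$ and
Cauchy--Schwarz now prove \eqref{eq:trace}.

Finally, $I(R;C\mid N)\le\E\chi_N^2\lesssim\E(1+|nl-2N|)^{-1}$. For $t$
away from $1/2$, Chebyshev's inequality bounds this by $O(1/(nl))$. For
$1/4\le t\le3/4$ it tends to zero, because every value of $N$ has
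probability $O((nl)^{-1/2})$.
\end{proof}

\section{Basic bounds for one count}\label{app:row}
Let $X\sim\Bin(n,p)$ and $X'\sim\Bin(m-n,q)$ be independent, with
$m/4\le n\le3m/4$. In this appendix $R=X+X'$, and a tilde denotes
subtraction of the mean. Let $V_1,V_2$ be the two variances and
$V=V_1+V_2$. All three are of order $mv$. Put
\[
 W=\frac{V_2\tilde X-V_1\tilde X'}V=\tilde X-\frac{V_1}V\tilde R,\qquad
 \se(R)=\E(W\mid R).
\]
The variable $W$ is uncorrelated with $R$ and has variance $V_1V_2/V$.

\begin{lemma}[Splitting a count]\label{lem:split}
Given $R$, the variable $X$ is distributed as a sum of independent
Bernoulli variables. Moreover,
\begin{gather*}
 \E\se^2\lesssim v^2,\qquad\Var\{\Var(X\mid R)\}\lesssim mv,\\
 |\E(\tilde X'\mid R)|\le|\tilde R|+\sqrt V,\qquad
 |\se(R)|\lesssim(\tilde R^2+|\tilde R|+mv)/m .
\end{gather*}
If $n=m/2\to\infty$ and $\theta\to0$, then $\E\se^2=\kappa^2/2+o(1)$.
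\end{lemma}

\begin{proof}
The conditional mass of $X$ at $x$ is proportional to
$\binom nx\binom{m-n}{R-x}e^{2\tau x}$. Hypergeometric generating
polynomials have only real roots \citep{vatutin1982}, and rescaling the
variable preserves this. The first claim follows by factoring.

The ratio of consecutive masses gives, for every function $\psi$,
\[
 q(1-p)\,\E\{X(m-n-X')\psi(X)\mid R\}=p(1-q)\,\E\{(n-X)X'\psi(X+1)\mid R\}.
\]
For $\psi=1$ this is the classical identity of \citet{mantel1975}.
Expansion about the means shows that
\[
 q(1-p)X(m-n-X')-p(1-q)(n-X)X'=VW+2\kappa\tilde X\tilde X'.
\]
Given $R$, the variables $W$ and $X$ differ by a constant. Taking $\psi=1$
and then $\psi(X)=W$, we obtain
\begin{align}
 V\se(R)&=-2\kappa\,\E(\tilde X\tilde X'\mid R),\label{eq:stein1}\\
 V\,\E(W^2\mid R)&=\E\{p(1-q)(n-X)X'-2\kappa\tilde X\tilde X'W\mid R\}.
 \label{eq:stein2}
\end{align}
The fourth moments of $\tilde X$ and $\tilde X'$ are $O(m^2v^2+mv)$.
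By independence, \eqref{eq:stein1} gives $\|\se\|_2\lesssim v$ and
$\|\se^2\|_2\lesssim v$. The variable inside the braces in
\eqref{eq:stein2} has standard deviation $O((mv)^{3/2})$. Hence
$\Var\{\E(W^2\mid R)\}\lesssim mv$. The same bound follows for
$\Var(X\mid R)=\E(W^2\mid R)-\se^2$.

For independent log-concave variables, the conditional mean of each given
their sum is nondecreasing \citep{efron1965}. The functions
$\E(\tilde X\mid R)$ and $\E(\tilde X'\mid R)$ add up to $\tilde R$, so
both are $1$-Lipschitz. Being centered, both are at most
$|\tilde R|+\sqrt V$ in absolute value. Their product minus
$\Var(X\mid R)$ is $\E(\tilde X\tilde X'\mid R)$. Also
$\Var(X\mid R)\le\E(X\mid R)\le R$ by the first claim. The pointwise bound
on $\se$ now follows from \eqref{eq:stein1}.

For the last claim, write
\[
 \tilde X\tilde X'=\frac{V_1V_2}{V^2}\tilde R^2-W^2+\frac{V_2-V_1}VW\tilde R .
\]
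Here $V_1/V\to1/2$, and $\E(W^2\mid R)/V\to1/4$ in $L^2$. Thus
$\se=-\frac\kappa2(\tilde R^2/V-1)+o(1)$ in $L^2$. The variance of
$\tilde R^2/V$ tends to two.
\end{proof}

\begin{lemma}[Likelihood of one report]\label{lem:row}
Suppose $m^2v\to\infty$ and $\beta_k^2=O(m)$. Both Kullback--Leibler
divergences between $f_k^+$ and $f_k^-$ are $O(\beta_k^2/m)$.
If $|b_k|\le m/2$ and $U=R-m(p+q)/2$, then under either law
\begin{equation}\label{eq:score}
 \E\Bigl(\ell_k(R)-\frac{\beta_kU}{m\sqrt v}\Bigr)^2
 \lesssim\frac{\beta_k^2}m\Bigl(\frac{b_k^2}{m^2}+\frac1m\Bigr).
\end{equation}
If $J_1$ is bounded, then $\ell$ is tight. If also $\max_k|b_k|=o(m)$ and
$J_1\to j$, then $\ell$ given $\sg$ converges in law to $\mathcal N(j\sg,j)$.
\end{lemma}

\begin{proof}
For \eqref{eq:score} assume $0<b_k\le m/2$, by symmetry. Let $f_{(n)}$ be
the law of $R$ when $X$ has $n$ trials. Changing one trial from $q$ to $p$
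gives
\[
 \frac{f_{(n+1)}(R)}{f_{(n)}(R)}=1+\frac{2\kappa}{V_2}\E(\tilde X'\mid R)
 =1+\frac{2\kappa\tilde R}V-\frac{2\kappa\se(R)}{V_2}.
\]
This ratio lies between $p/q$ and $(1-p)/(1-q)$, so it is bounded above
and away from zero. By Lemma~\ref{lem:split}, its logarithm is
\[
 2\kappa\tilde R/V+O\bigl((\tilde R^2+|\tilde R|+mv)/m^2\bigr).
\]
Summing over $(m-b_k)/2\le n<(m+b_k)/2$ gives $2\ell_k$. In this range
$V=mv\{1+O(b_k/m)\}$ and $\tilde R=U-2\kappa(n-m/2)$. The values of
$\tilde R$ add up to $b_k(U+\kappa)$. Under $f_k^\pm$ we have
$\|\tilde R\|_2\lesssim\sqrt{mv}$ and
$\|\tilde R^2\|_2\lesssim mv+\sqrt{mv}$, because $v^2b_k^2\lesssim mv$.
The difference between $2\ell_k$ and $2\kappa b_kU/(mv)$ therefore has
$L^2$ norm $O\bigl(b_k\sqrt{v/m}\,(b_k/m+m^{-1/2})\bigr)$. This is
\eqref{eq:score}.

The sum of the two divergences is
$2\sum(f_k^++f_k^-)\ell_k\tanh\ell_k$. This is at most
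$2\sum(f_k^++f_k^-)\ell_k^2\lesssim\beta_k^2/m$. If $|b_k|>m/2$, the two
laws differ in $|b_k|$ trials, and data processing bounds each divergence
by $O(v|b_k|)=O(\beta_k^2/m)$. The divergences of the scalar experiment
are thus $O(J_1)$, and $\E|\ell|$ is bounded.

Under the last hypothesis, condition on $\sg$. By \eqref{eq:score}, the
centered version of $\ell$ is within $o(1)$ in $L^2$ of a sum of
independent centered edges. Their coefficients are $O(\max_k|b_k|/m)$, and
the total variance tends to $j$. Every subsequential limit of $\ell$ is
therefore normal with variance $j$. Tightness under both labels makes the
two laws mutually contiguous. Hence $\E e^{-2\sg\ell}=1$ in the limit,
which forces the mean to be $j\sg$.
\end{proof}

\begin{lemma}[Entropy of a Bernoulli sum]\label{lem:entropy}
An integer variable with variance $\varsigma^2$ has entropy at most
$\frac12\log\{2\pi e(\varsigma^2+1/12)\}$. If it is a sum of independent
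Bernoulli variables and $\varsigma$ is large, its entropy is at least
$\frac12\log(2\pi e\varsigma^2)-O(\varsigma^{-5/4})$.
\end{lemma}

\begin{proof}
For the upper bound, add an independent uniform variable on $[0,1]$ and
compare with a normal law.

For the lower bound, let $f$ be the mass function and $f_0$ the normal
density with the same mean and variance. Write $z$ for the standardized
argument. The centered characteristic function has modulus at most
$e^{-2\varsigma^2t^2/\pi^2}$ on $[-\pi,\pi]$. Near zero its logarithm is
$-\varsigma^2t^2/2-\mathrm ik_3t^3/6+O(\varsigma^2t^4)$, with
$|k_3|\le\varsigma^2$. Expanding to first order in $k_3$ and inverting gives
\[
 |f-f_0|\lesssim f_0\,(1+|z|^3)/\varsigma+\varsigma^{-3}.
\]
The entropy equals $\frac12\log(2\pi e\varsigma^2)-\sum f\log(f/f_0)$.
Over $z^2\le3\log\varsigma$, the last sum is at most
\[
 \sum\frac{(f-f_0)^2}{f_0}+1-\sum f_0=O(\varsigma^{-3/2}).
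\]
Elsewhere $\log(f/f_0)\le O(1)+z^2/2$, because $f\lesssim1/\varsigma$.
Bernstein's inequality bounds that part by
$O(\varsigma^{-3/2}\log\varsigma)$.
\end{proof}

\section{Dependence in a block with two communities}\label{app:dependence}
\begin{proof}[Proof of Proposition~\ref{prop:dependence}]
Split the rows and columns by label. Let
$\mathbf N=(N_{++},N_{+-},N_{-+},N_{--})$ be the totals of the four
homogeneous parts, with variances $V_{++},V_{+-},V_{-+},V_{--}$. By
independence and data processing, $I(R;C\mid\mathbf N)$ is at most the sum
of the four quantities bounded in Lemma~\ref{lem:margins}. If a part has
a side shorter than $n_0$, bound its term instead by the entropy of the
margin with fewer than $n_0$ entries. That entropy is $O(\log(2+mv))$.
Since $I(R;C)\le H(\mathbf N)+I(R;C\mid\mathbf N)$, part (a) follows.

Now let $|b_g|,|b_h|\le m/2$. Lemma~\ref{lem:margins} gives
$I(R;C\mid\mathbf N)=o(1)$, and $O(m^{-2})$ in case (d). Each margin
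determines $N$, so the chain rule gives
\begin{equation}\label{eq:chain}
 \begin{split}
 \iota_{gh}={}&H(\mathbf N)-H(N)-H(\mathbf N\mid R)-H(\mathbf N\mid C)\\
       &+H(\mathbf N\mid R,C)+I(R;C\mid\mathbf N).
 \end{split}
\end{equation}
Lemma~\ref{lem:entropy} evaluates the first two terms with error
$O((m^2v)^{-5/8})$.

\emph{One margin.} The two row classes are independent, so
$H(\mathbf N\mid R)=H(N_{++}\mid R)+H(N_{-+}\mid R)$. By
Lemma~\ref{lem:split}, $N_{++}$ given $R$ is a Bernoulli sum. Its variance
$\varsigma_R^2$ is a sum of independent terms, one for each positive row.
That lemma gives
\[
 \E\varsigma_R^2=\nu_1(1-\eta_1),\qquad\Var\varsigma_R^2\lesssim m^2v,
\]
where $\nu_1=(V_{++}^{-1}+V_{+-}^{-1})^{-1}$ and
$\eta_1=\E\se^2/\Var W\lesssim1/m$. The ratio
$t=\varsigma_R^2/\E\varsigma_R^2$ has variance $O(1/(m^2v))$. On
$t\ge1/2$, use Lemma~\ref{lem:entropy} and $\log t\ge(t-1)-(t-1)^2$.
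The complement has probability $O(1/(m^2v))$, and entropy is nonnegative.
Hence
\[
 H(N_{++}\mid R)\ge\tfrac12\log\{2\pi e\,\nu_1(1-\eta_1)\}-O((m^2v)^{-5/8}).
\]
The other row class and the two column classes give the same bound, with
parameters $\nu_j,\eta_j$ for $j=2,3,4$.

\emph{Both margins.} Let $\nu^{-1}$ be the sum of the four reciprocal
variances, and put
\[
 \Delta=\nu\Bigl(\frac{\tilde N_{++}}{V_{++}}-\frac{\tilde N_{+-}}{V_{+-}}
        -\frac{\tilde N_{-+}}{V_{-+}}+\frac{\tilde N_{--}}{V_{--}}\Bigr),
 \qquad\Var\Delta=\nu .
\]
Given $(R,C)$, the vector $\mathbf N$ can move only along $(1,-1,-1,1)$.
Thus $N_{++}$ determines it, and $N_{++}-\Delta$ is a function of $(R,C)$.
By Lemma~\ref{lem:entropy} and Jensen's inequality,
\[
 H(\mathbf N\mid R,C)\le\tfrac12\log\{2\pi e(\nu'+1/12)\},\qquad
 \nu'=\E\Var(\Delta\mid R,C)\le\nu .
\]
Substitution in \eqref{eq:chain} gives
\begin{equation}\label{eq:iota}
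 \begin{split}
 \iota_{gh}\le{}&\frac12\log\frac{\nu\,V_{++}V_{+-}V_{-+}V_{--}}
                               {\nu_1\nu_2\nu_3\nu_4\,\Var N}
   -\frac12\sum_{j=1}^4\log(1-\eta_j)\\
  &+\frac12\log\frac{\nu'+1/12}\nu+I(R;C\mid\mathbf N)+O((m^2v)^{-5/8}).
 \end{split}
\end{equation}
The first term is bounded, which proves (b). At balance the four variances
are $m^2v(1\pm\theta)/4$, and $\nu_j=2\nu=m^2v(1-\theta^2)/8$. The first
term then equals $-\frac12\log(1-\theta^2)$. Part (c) follows by continuity.

\emph{The next order.} In case (d), Lemma~\ref{lem:split} shows that all
four $\eta_j$ equal $\eta=(2+o(1))\kappa^2/(mv)$. Here $\E(\Delta\mid R)$
is half the sum of the $m$ independent variables $\se(R_i)$, and its
variance is $\nu\eta$. The same holds for columns.

Since $W$ is uncorrelated with the row sum,
$\Cov(\se,X)=-\Cov(\se,X')=\E\se^2$. By exchangeability, $\se(R_i)$ has
covariance $O(1/m)$ with each edge in its row. The sums $R_i$ and $C_j$
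are independent given the binary edge $A_{ij}$, so
\[
 \Cov\{\se(R_i),\se(C_j)\}
 =\frac{\Cov\{\se(R_i),A_{ij}\}\Cov\{\se(C_j),A_{ij}\}}{\Var A_{ij}}
 =O(m^{-2}).
\]
It follows that
\[
 \nu'\le\Var\{\Delta-\E(\Delta\mid R)-\E(\Delta\mid C)\}=\nu(1-2\eta)+O(1).
\]
The terms after the first in \eqref{eq:iota} therefore sum to at most
$2\eta-\eta+O(m^{-5/4})$. This proves (d).
\end{proof}

\section{The likelihood of a block under a prior}\label{app:value}
We prove Proposition~\ref{prop:value}. Let $Q$ be the uniform mixture of
the laws $P_S^\circ$. Put $\cL_S=dP_S/dQ$ and $\phi(t)=t\log t-t+1$. Then
\begin{equation}\label{eq:information}
 I_\pi=\E_Q\phi(\cL_S)-\E_Q\phi(\langle\cL_S\rangle).
\end{equation}
By symmetry, the first term does not depend on $S$, and all estimates
below are uniform in $S$. Since
$0\le\phi(\langle\cL_S\rangle)\le\langle\phi(\cL_S)\rangle$, uniform
integrability of $\phi(\cL_S)$ passes to mixtures. Under $Q$, given the
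multisets of row sums and of column sums, their two arrangements are
independent and uniform. Each multiset has the same law as under $P_S$.

\subsection{Vanishing variance contrast}
Let $\theta\to0$ and $b_g=b_h=0$. Then $P_S^\circ=Q$ and $I_\pi^\circ=0$.
Also $\epsilon^2=(2+o(1))\Psi(1)$, and
Proposition~\ref{prop:dependence}(d) gives
\begin{equation}\label{eq:budget}
 \E_Q\phi(\cL_S)\le(1+o(1))\,\epsilon^2/2 .
\end{equation}
Put $F_S=F(a,c)$, which has mean zero under $Q$. For functions
$\psi,\psi'$, averaging over arrangements shows that the conditional
covariance of $\sum_ia_i\psi(R_i)$ and $\sum_ia_i'\psi'(R_i)$ is
\[
 \frac m{m-1}[a,a']\sum_i(\psi(R_i)-\bar\psi)(\psi'(R_i)-\bar\psi').
\]
Bars denote averages over $i$. The $U_i/\sqrt{mv}$ are independent, with
asymptotically normal moments. The conditional covariance matrix of
$(x_1(a),x_2(a))$ with $(x_1(a'),x_2(a'))$ is therefore $[a,a']$ times the
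identity, up to $o(1)$ in $L^2$. The same holds for columns, so
\begin{equation}\label{eq:gram}
 \E_QF_SF_{S'}=[a,a'][c,c']+o(1).
\end{equation}

Let $\mathcal A=\{|\cL_S-1|>\sqrt\epsilon\}$. Since
$\phi(t)\ge(\sqrt t-1)^2$, the bound \eqref{eq:budget} gives
$Q(\mathcal A)+P_S(\mathcal A)\lesssim\epsilon$. Factor $\cL_S-1$ as
$(\sqrt{\cL_S}-1)(\sqrt{\cL_S}+1)$. Cauchy--Schwarz and the bounded fourth
moments of $F_S$ then give
\[
 \E_Q\{|\cL_S-1|(1+|F_S|);\mathcal A\}=o(\epsilon).
\]

Put $T=\epsilon^{-1}(\cL_S-1)\one_{\mathcal A^c}$. By \eqref{eq:cubic},
$\E_QTF_S\to1$. By \eqref{eq:gram}, $\E_QF_S^2\to1$. On $\mathcal A^c$ we
have $\phi(\cL_S)=(1+o(1))\epsilon^2T^2/2$, so \eqref{eq:budget} gives
$\E_QT^2\le1+o(1)$. These three facts force $T-F_S\to0$ in $L^2(Q)$ and
$\E_Q\{\phi(\cL_S);\mathcal A\}=o(\epsilon^2)$. Hence, in $L^1(Q)$,
\[
 \frac{\cL_S-1}\epsilon-F_S\to0,\qquad
 \frac{2\phi(\cL_S)}{\epsilon^2}-F_S^2\to0 .
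\]

The first relation passes to mixtures. It shows that
$2\phi(\langle\cL_S\rangle)/\epsilon^2-\langle F_S\rangle^2\to0$ in
probability. The second supplies uniform integrability. By
\eqref{eq:gram} and \eqref{eq:overlap},
$\E_Q\langle F_S\rangle^2=u_gu_h+o(1)$. Thus \eqref{eq:information} gives
$I_\pi=(1-u_gu_h+o(1))\,\epsilon^2/2$, as required. The bound for
arbitrary priors follows from \eqref{eq:budget}.

\subsection{Nonvanishing variance contrast}
Pass to a subsequence on which $\beta=(\beta_h,\beta_g)$, $u_g$ and $u_h$
converge. In limiting laws, these symbols and $\theta$ stand for their
limits. Note that $|b_g|+|b_h|\lesssim v^{-1/2}=o(m)$. Put
$X_S=(x_1(a),y_1(c))$, and let $\Sigma_t$ be the $2\times2$ correlation
matrix with off-diagonal entry $t$.

\emph{Normal limits.} Let $t_i=(R_i-N/m)/(m\sqrt v)$. The bound
$\E U_i^4\lesssim m^2v^2+mv$ and the condition $m^2v\to\infty$ give
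$\sum_it_i^2\to1$ and $\max_i|t_i|\to0$ in probability. For such arrays,
the permutation central limit theorem \citep{hajek1961} states the
following. If $w$ is bounded and centered and $[w,w]\to\varsigma^2$, then
$\sum_iw_it_i$ tends to $\mathcal N(0,\varsigma^2)$ under a uniform
rearrangement of the $t_i$. Thus $X_S$ tends to $\mathcal N(0,\Sigma_0)$
under $Q$. Applying the theorem to linear combinations, and using
\eqref{eq:overlap}, gives more. For independent draws $S^1,\dots,S^n$ from
$\pi$,
\begin{equation}\label{eq:replicas}
 (X_{S^j})_{j\le n}\Rightarrow\bigl(DZ+(\Sigma_0-D^2)^{1/2}Z^j\bigr)_{j\le n},
 \qquad D=\operatorname{diag}(\sqrt{u_g},\sqrt{u_h}),
\end{equation}
where $Z,Z^1,\dots,Z^n$ are independent standard normal pairs. Under
$P_S$, Lindeberg's theorem and \eqref{eq:linear} give
$X_S\Rightarrow\mathcal N(\beta,\Sigma_\theta)$.

\emph{The decoupled ratio.} Put $T(a)=\sum_i\tilde a_i\ell_h(R_i)$. The
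ratio $\cL_S^\circ=dP_S^\circ/dQ$ is the product of a row factor and a
column factor. The row factor is $e^{T(a)}$ divided by its average over
all $a$ with sum $b_g$.

By \eqref{eq:score}, $T(a)-\beta_hx_1(a)\to0$ in $L^2(Q)$, and
$\sum_i\ell_h(R_i)^2$ is tight. Given the multiset of row sums, $T(a)/2$
is a centered sum sampled without replacement. Its exponential moments
are at most those for sampling with replacement
\citep[Theorem~4]{hoeffding1963}, so the conditional mean of $e^{2T(a)}$
is tight. The denominator of the row factor therefore tends to
$e^{\beta_h^2/2}$ in probability. Hence, in $Q$-probability,
\[
 \cL_S^\circ-\exp(\beta^\top X_S-\|\beta\|^2/2)\to0 .
\]
By Le Cam's lemmas \citep[Chapter~6]{vaart1998}, $P_S^\circ$ and $Q$ are
mutually contiguous, and $X_S\Rightarrow\mathcal N(\beta,\Sigma_0)$ under
$P_S^\circ$.

Each denominator is at least one by Jensen's inequality. By
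Lemma~\ref{lem:row}, $T(a)$ has bounded mean and variance under both $P_S$
and $P_S^\circ$. Thus $\log_+\cL_S^\circ$ is uniformly integrable under
both laws.

\emph{The remaining ratio.} Let $\cK_S=dP_S/dP_S^\circ$. Let $\cK$ be the
density of $\mathcal N(\beta,\Sigma_\theta)$ relative to
$\mathcal N(\beta,\Sigma_0)$, and let $\cK^{(j)}$ be its truncation to
$[1/j,j]$. Write $\E_S^\circ$ for expectation under $P_S^\circ$. The
inequality $(\sqrt x-\sqrt y)^2\le x\log(x/y)-x+y$ gives
\[
 \E_S^\circ\Bigl(\sqrt{\cK_S}-\sqrt{\cK^{(j)}(X_S)}\Bigr)^2
 \le\iota_{gh}-\E_S\log\cK^{(j)}(X_S)-1+\E_S^\circ\cK^{(j)}(X_S).
\]
The divergence between the two normal laws is $-\frac12\log(1-\theta^2)$.
By Proposition~\ref{prop:dependence}(c), the upper limit of the right side
tends to zero as $j\to\infty$. Hence $\cK_S-\cK(X_S)\to0$ in probability
under $P_S^\circ$, and so under $Q$.

Under $P_S^\circ$, the nonnegative variables $\phi(\cK_S)$ converge in law.
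Their means $\iota_{gh}$ are asymptotically at most the mean of the limit,
so they are uniformly integrable. Thus $\log_+\cK_S$ is uniformly
integrable under $P_S$. Since $\cL_S=\cK_S\cL_S^\circ$, so is
$\log_+\cL_S$. We conclude that $\phi(\cL_S)$ is uniformly integrable
under $Q$, and that
\begin{equation}\label{eq:ratio}
 \cL_S-\cL(X_S)\to0\quad\text{in $Q$-probability},
\end{equation}
where $\cL$ is the density of $\mathcal N(\beta,\Sigma_\theta)$ relative to
$\mathcal N(0,\Sigma_0)$. The variables $\phi(\cL_S^\circ)$ are also
uniformly integrable under $Q$. In particular $I_\pi+I_\pi^\circ=O(1)$
for all priors.

\emph{Mixtures.} By \eqref{eq:ratio} and uniform integrability,
\[
 \lim_{j\to\infty}\limsup_{r\to\infty}\E_Q|\cL_S-\min\{\cL(X_S),j\}|=0 .
\]
For each truncation, \eqref{eq:replicas} identifies the limits of all
moments of its $\pi$-average. Removing the truncation gives
\[
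 \langle\cL_S\rangle\Rightarrow
 \E\bigl\{\cL\bigl(DZ+(\Sigma_0-D^2)^{1/2}Z^1\bigr)\bigm|Z\bigr\}.
\]
This Gaussian averaging operator is self-adjoint. The limit is therefore
the density of $\mathcal N(D\beta,\Sigma_{\theta\sqrt{u_gu_h}})$ relative
to $\mathcal N(0,\Sigma_0)$, evaluated at $Z$. Now \eqref{eq:information}
gives
\[
 I_\pi\to\frac{\beta_h^2(1-u_g)+\beta_g^2(1-u_h)}2
       +\frac12\log\frac{1-\theta^2u_gu_h}{1-\theta^2}.
\]
The same argument for $\cL_S^\circ$ shows that $I_\pi^\circ$ tends to the
first term alone. The difference is as claimed.

\subsection{Stability of the posterior mean}
Let $d$ be the change in $\hat a$ after either version of the block is
observed. Then $\E[d,d]=\E[d,a-\hat a]$, where $a$ is the true label
vector. If $a$ were independent of the block, the bounded variable
$[d,a-\hat a]$ would have second moment at most
$4\|\Cov_\pi(a)\|_F/m=o(1)$. The true joint law has divergence $I_\pi$ or
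$I_\pi^\circ$ from this product law, and both are $O(1)$. For any event,
\[
 P(\mathcal E)\le\frac{\KL(P\Vert P')+\log2}{\log(1/P'(\mathcal E))}.
\]
Thus $[d,a-\hat a]\to0$ in probability under the joint law too. Hence
$\E[d,d]\to0$, and $u_g$ changes by $o(1)$ in $L^1$. The same holds for
$u_h$. This completes the proof of Proposition~\ref{prop:value}.\qed

\section{The decoupled survey}\label{app:decoupled}
We prove Lemma~\ref{lem:decoupled}. Condition on the erasures. Let $O_g$
be the counts reported by group $g$ together with its Gaussian channel.
Let $O_i(\gamma)$ be the counts reported by node $i$ together with
$\sqrt\gamma\,s_i+Z_i$. Call $g$ \emph{typical} if $b_g=o(m)$ and, when
$\xi\ne0$, it is regular. All but $o(K)$ groups are typical, and the
estimates below are uniform over them.

\subsection{One and two nodes}
Every count contains a binomial variable with at least $m/2-2$ trials.
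Adding or resampling one edge changes its value with probability $O(v)$.
The resulting change in total variation is
$O(v\min\{1,(mv)^{-1/2}\})=O(m^{-1/2})$. Two nodes share only one edge,
and their labels are independent up to $O(1/m)$. Their labels and reports
are therefore asymptotically independent in total variation.

In a typical group the label is asymptotically fair. Supplying the missing
self-edge then turns a node's data into the scalar experiment, with the
erasures of that group. Erasing report $k$ changes the scalar entropy by
$O(\beta_k^2/m)$. The squares of these changes, over regular $k$, sum to
$O(B_r^2/m)=o(1)$. By the Efron--Stein inequality, for $i$ in a typical
group,
\begin{equation}\label{eq:node}
 H(s_i\mid O_i(\gamma))=\sh_\delta(\gamma)+o(1)
\end{equation}
in $L^1$ over the erasures. Both sides are Lipschitz in $\gamma$, so the
supremum of the error over a bounded range also tends to zero.

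\subsection{The lower bound}
Let $\TC$ denote the divergence of a joint law from the product of its
marginals. For any family of pairs $(X_j,O_j)$, the chain rule gives
\begin{equation}\label{eq:tc}
 H\bigl((X_j)\mid(O_j)\bigr)\ge\sum_jH(X_j\mid O_j)-\TC\bigl((X_j,O_j)_j\bigr).
\end{equation}
Apply this to the pairs $(s_g,O_g)$, conditionally on the totals of all
observed cross-group blocks. These totals are independent of $s$. Each is
either a function of $O_g$ or independent of $(s_g,O_g)$. Given the
totals, the product of the group marginals is the law with every block
decoupled. At $t=0$ the total correlation is thus the sum in
\eqref{eq:irregular}. Hence
\[
 H(s\mid\text{data})\ge\sum_gH(s_g\mid O_g)-o(r).
\]

Next apply \eqref{eq:tc} to the nodes of a typical group, with profile
$\omega x$. Given the labels, their data are independent except for the
vector $\mathsf D$ of within-group degrees. The total correlation is
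therefore that of the labels, which is at most $\log(m+1)$, plus that of
$\mathsf D$ given the labels. By \eqref{eq:node}, it suffices to show that
the latter is $o(m)$.

Partition the group into $O(\sqrt m)$ sets $B_1,B_2,\dots$ of size at most
$\sqrt m$, each within one community. With $B_{<j}$ the union of the
earlier sets,
\[
 \TC(\mathsf D)=\sum_jI(\mathsf D_{B_j};\mathsf D_{B_{<j}})
                 +\sum_j\TC(\mathsf D_{B_j}).
\]
The two vectors in a term of the first sum share only the block
$B_j\times B_{<j}$, through its margins. By
Proposition~\ref{prop:dependence}(a), each term is $O(\log m)$.

For the second sum, let $X_i$ be the degree of $i$ within its own set
$B_j$. The degrees of the nodes in $B_j$ are independent given the edges
inside $B_j$. Hence
$\TC(\mathsf D_{B_j})\le\sum_{i\in B_j}I(\mathsf D_i;X_i)$. The community
of $i$ has at least $m/4$ members in the group. Thus the summands of
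$\mathsf D_i$ contain $\gtrsim\sqrt m$ independent copies of $X_i$.
Information about independent variables is superadditive, so
$\sqrt m\,I(\mathsf D_i;X_i)\lesssim H(\mathsf D_i)\le\log m$.
Altogether $\TC(\mathsf D)\lesssim\sqrt m\log m$.

\subsection{The upper bound}
We adapt the argument of \citet{elalaoui2018}. Since
$H(s\mid\text{data})\le\sum_gH(s_g\mid O_g)$, consider one typical group.
Let $\pi_i$ be the posterior of $s_i$ given $O_i(\omega)$. Up to a
constant, the channel with the even profile $\zeta$ has log likelihood
$m\zeta([a,s_g])+X(a)$. Here $X$ is a centered Gaussian process with
covariance $m\zeta([a,a'])$. Entropy is at most the cross-entropy of any
proposed posterior, so
\begin{equation}\label{eq:cross}
 H(s_g\mid O_g)\le\sum_{i\in G_g}H(s_i\mid O_i(\omega))-m\zeta(1)
                  +\E\log\sum_x\mathcal Z_x ,
\end{equation}
where $x$ ranges over the $m+1$ possible overlaps and
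\[
 \mathcal Z_x=e^{m\zeta(x)}
   \sum_{a\in\{-1,1\}^m:\,[a,s_g]=x}e^{X(a)}\prod_i\pi_i(a_i).
\]
Each $\log\mathcal Z_x$ is an $O(\sqrt m)$-Lipschitz function of the
Gaussian noise. By Gaussian concentration, the last term of
\eqref{eq:cross} is at most $\E\max_x\E_X\log\mathcal Z_x+O(\sqrt{m\log m})$.

Fix $x$, and put $u=|x|$ and $\gamma=\zeta'(u)$. Replace $X(a)$ by
$\sqrt t\,X(a)+\sqrt{(1-t)\gamma}\sum_iZ_i'a_i$, with new standard normal
variables $Z_i'$. By Gaussian integration by parts, the derivative in $t$
of the expected logarithm is
\[
 \frac m2\,\E\bigl\{\zeta(1)-\gamma-\zeta([a,a'])+\gamma[a,a']\bigr\},
\]
where $a,a'$ are independent draws proportional to the summands. The even
profile $\zeta$ is convex on $[-1,1]$, so this is at most
$\frac m2\{\zeta(1)-\zeta(u)-\gamma(1-u)\}$.

At $t=0$, insert the factor $\exp\{\pm\gamma\sum_ia_is_i-m\gamma u\}=1$,
with the sign of $x$. Dropping the restriction on $a$ gives
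\[
 \frac1m\E_X\log\mathcal Z_x\le\zeta(u)-\gamma u
   +\frac{\zeta(1)-\zeta(u)-\gamma(1-u)}2+\frac1m\sum_i\psi_i^\pm(\gamma),
\]
where
\[
 \psi_i^\pm(\gamma)=\E_{Z}\log\sum_{a_i\in\{-1,1\}}
       \pi_i(a_i)\,e^{(\sqrt\gamma Z\pm\gamma s_i)a_i}.
\]
These functions are bounded and Lipschitz in $\sqrt\gamma$ on bounded
ranges. They are identically distributed and asymptotically pairwise
independent. Their average is thus within $o(1)$ of its mean in $L^1$,
uniformly in $\gamma$.

The variable $\psi_i^+(\gamma)-\gamma/2$ is the log density of
$\sqrt\gamma\,s_i+Z$ relative to the standard normal law, computed under
the correct posterior $\pi_i$ and averaged over $Z$. The variable
$\psi_i^-(\gamma)-\gamma/2$ is the same expression with $\pi_i$ reversed.
Nonnegativity of divergence and Bayes' rule give
\[
 \E\psi_i^-(\gamma)\le\E\psi_i^+(\gamma)
 =\gamma+H(s_i\mid O_i(\omega+\gamma))-H(s_i\mid O_i(\omega)).
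\]
Substitute these bounds in \eqref{eq:cross} and use \eqref{eq:node}.
Since $\omega+\gamma=\zeta_1'(u)$, we obtain
\[
 2\cH_0(\delta,\zeta_1)\le\max_{0\le u\le1}
  \{2\sh_\delta(\zeta_1'(u))+\zeta_1'(u)(1-u)+\zeta_1(u)-\zeta_1(1)\}+o(1).
\]

Finally, given $u$, put $\gamma_1=\zeta_1'(u)$ and
$u'=1+2\sh_\delta'(\gamma_1)\in[0,1]$. Convexity of $\sh_\delta$ gives
$\cS_\delta(u')=2\sh_\delta(\gamma_1)+\gamma_1(1-u')$. Convexity of
$\zeta_1$ gives $\zeta_1(u)+\gamma_1(u'-u)\le\zeta_1(u')$. The expression
in braces is therefore at most $\cS_\delta(u')+\zeta_1(u')-\zeta_1(1)$.
This proves Lemma~\ref{lem:decoupled}.\qed

\section*{Statement on AI use}
An AI system developed the results and wrote this manuscript. The proofs
have not been refereed or checked by computer.

\end{document}
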